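\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{twistagain}{Theorem \ref{thm:twist}}
\newtheorem*{halfagain}{Theorem \ref{thm:half}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Simpler proofs for fibered ribbon disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of the main theorems of Larson and Meier on fibered slice disks. Their characterization of fibered homotopy-ribbon disks is proved inside the fiber, with no use of 2--knots. We show that twisting a fibered disk yields infinitely many disks by computing the signature of a branched cover, which removes a dependence on Seiberg--Witten theory. We distinguish infinitely many halves of a fibered homotopy-ribbon 2--knot by a $2\times2$ determinant and Casson's surgery formula, which removes a dependence on hyperbolic geometry.
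\end{abstract}

\maketitle

\section{Introduction}

A slice disk is fibered if its exterior is a bundle over the circle that is standard next to the disk. Its boundary is then a fibered 1--knot, and its double is a fibered 2--knot. A slice disk is homotopy-ribbon if its exterior can be built from handles of index at most two. Casson and Gordon \cite{CG83} related these two conditions for 1--knots, and Cochran \cite{Coc} did so for 2--knots. Larson and Meier \cite{LM} treated the disks themselves. In this paper we reprove their three principal theorems at full strength. The first identifies the fiber.

\begin{theorem}\label{thm:fiber}
A fibered slice disk in $B^4$ is homotopy-ribbon exactly when its fiber is a handlebody.
\end{theorem}

The proof in \cite{LM} doubles the disk, applies Cochran's theorem, compresses a surface symmetrically in the doubled fiber, and then rules out extra $S^1\times S^2$ summands using commutator subgroups. Miller \cite[Section 7]{Mil} extended the result to a weaker notion of homotopy-ribbon. Our proof lifts one homotopy and applies one lemma about 3--manifolds. We prove the lemma in full, but it is folklore; Agol and Ren \cite[Section 2]{AR} use a version for irreducible manifolds in the same way for concordances. So for this theorem we offer only a trimmed form of a known argument, which still needs the Loop Theorem and the Poincar\'e Conjecture.

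The new arguments concern the two theorems that Larson and Meier designate as their main results \cite[Section 5]{LM}. One is a version for disks of the Stallings twist \cite{Sta}.

\begin{theorem}\label{thm:twist}
Suppose that a fiber of a fibered disk $D_0\subset B^4$ contains an essential disk $E$ which is unknotted in $B^4$. Composing the monodromy with $m$ twists along $E$ produces fibered disks $D_m\subset B^4$. These fall into infinitely many equivalence classes, their doubles fall into at most two, and their exteriors have a single homotopy type.
\end{theorem}

The difficulty is to tell the disks apart. In \cite{LM} this is done with Korkmaz's theorem \cite{Kor} that high powers of a Dehn twist are not commutators. That theorem is proved with symplectic Lefschetz fibrations and an inequality that comes from Seiberg--Witten theory. Twist families of knots can also be distinguished using Thurston's hyperbolic geometry \cite{KMS}. We need only the ordinary signature. If two far-apart twists gave the same disk, we could build a closed 4--manifold and a branched cover of it, both of bounded signature, whose branch surface has very large self-intersection. Hirzebruch's formula forbids this. We also drop the assumption, made in \cite{LM} for the last assertion, that the fiber is a handlebody.

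The other main result reverses the process of doubling.

\begin{theorem}\label{thm:half}
Every non-trivial fibered homotopy-ribbon 2--knot $(S^4,\mathcal S)$ is the double of pairs $(W_m,D_m)$, $m\in\Z$, in which $W_m$ is contractible, $D_m$ is a fibered homotopy-ribbon disk, and the $W_m$ have infinitely many diffeomorphism types.
\end{theorem}

Larson and Meier vary one half by surgery on its boundary knot. They distinguish the results by a case analysis involving torus decompositions, Seifert fibrations, hyperbolization, and volumes of Dehn fillings. We instead perform surgery on a genus one knot in the fiber, which we are free to choose. A parity argument provides one that changes the Casson invariant, and there are no cases.

\subsection{Organization}\

Section \ref{sec:prelim} describes fibered disks and their doubles in terms of monodromy. Section \ref{sec:ribbon} proves Theorem \ref{thm:fiber}. Section \ref{sec:surgery} contains the two arguments that detect a change of monodromy, and Section \ref{sec:main} uses them to prove Theorems \ref{thm:twist} and \ref{thm:half}. No result of \cite{LM} is assumed.

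\subsection{Acknowledgments}\

The twisting construction, the handle cancellation that recognizes $B^4$, and the collapse of even twists under doubling are due to Larson and Meier. So is the idea of halving a monodromy, for which they use work of Montesinos \cite{Mon}. Signatures of finite covers are a classical source of 3--manifold invariants, as in \cite{CG78}. The closest precedent we know for Proposition \ref{prop:signature} is Cha's use of $\rho$--invariants to bound the complexity of surgered manifolds from below \cite{Cha}. The effect of a separating Dehn twist on the Casson invariant was studied by Morita \cite{Mor}.

\section{Preliminaries and Notation}\label{sec:prelim}

We work with smooth, oriented manifolds, compact unless they are infinite covers. Two knots or disks are \emph{equivalent} if they are diffeomorphic as pairs. We write $\DD$ for doubling, $H\times_\phi S^1$ for the mapping torus of $\phi\colon H\to H$, $H_g$ for the handlebody of genus $g$, and $M_g^\circ$ for $\#_gS^1\times S^2$ minus an open ball.

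As in \cite{Coc,LM}, a properly embedded disk of codimension two is \emph{homotopy-ribbon} if its exterior has a handle decomposition with all indices at most two. A 2--knot is homotopy-ribbon if it bounds such a disk in $B^5$. A disk in $B^4$ is \emph{unknotted} if it is isotopic rel boundary into $S^3$. A properly embedded disk $E$ in a 3--manifold $H$ is \emph{essential} if $\partial E$ is not contractible in $\partial H$.

Let $W$ be a connected 4--manifold with connected boundary. A disk $D\subset W$ with neighborhood $D\times D^2$ is \emph{fibered} if the projection $D\times S^1\to S^1$ extends to a fibration of the exterior. The boundary of the fiber $H$ is the union of a copy $\delta$ of $D$ and a fiber surface $F$ for the knot $\partial D$. Both $H$ and $F$ are connected, since they are fibers of connected bundles that have a section. The monodromy $\phi$ can be taken to be the identity near $\delta$, and then
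\begin{equation}\label{eq:disk}
(W,D)\cong\big((H\times_\phi S^1)\cup_{\delta\times S^1}(\delta\times D^2),\ \delta\times\{0\}\big).
\end{equation}
Conversely, any diffeomorphism $\phi$ of $H$ that is the identity near $\delta$ defines a fibered disk by this formula.

Put $P=H\cup_F(-H)$, so that $\partial P$ is a sphere. Doubling \eqref{eq:disk} gives
\begin{equation}\label{eq:sphere}
\big((P\times_\Phi S^1)\cup_{\partial P\times S^1}(\partial P\times D^2),\ \partial P\times\{0\}\big)
\end{equation}
with $\Phi=\DD\phi$. Any fibered 2--knot with fiber $P$ has the form \eqref{eq:sphere} for some $\Phi$ that is the identity near $\partial P$. The pair depends only on the isotopy class of $\Phi$ rel $\partial P$.

Let $E\subset H$ be a properly embedded disk that misses $\delta$. The \emph{twist} $\tau_E$ is supported in a neighborhood $E\times I$, where it rotates $E\times\{t\}$ by $2\pi t$. On $\partial H$ it is the Dehn twist $\tau_c$ about $c=\partial E$. Its double is the \emph{twist along the sphere} $\DD E$, which is given in the same way by a loop in $SO(3)$. Since $\pi_1(SO(3))=\Z/2$, the square of a sphere twist is isotopic to the identity rel $\partial P$. This proves the following.

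\begin{lemma}\label{lem:parity}
The double of the fibered disk with monodromy $\phi\tau_E^m$ depends only on $m$ modulo $2$.\qed
\end{lemma}

\section{Homotopy-ribbon disks}\label{sec:ribbon}

We use two facts about 3--manifolds. By the Loop Theorem \cite{Pap}, if $\pi_1(\partial H)\to\pi_1(H)$ is not injective, then $H$ contains an essential disk. By the Poincar\'e Conjecture, proved by Perelman (see \cite{MT}), a simply connected 3--manifold bounded by a sphere is a ball.

\begin{lemma}\label{lem:handlebody}
Let $H$ be a connected 3--manifold with non-empty connected boundary. If $\pi_1(\partial H)\to\pi_1(H)$ is onto, then $H$ is a handlebody.
\end{lemma}

\begin{proof}
We induct on the genus of $\partial H$. In genus zero, $H$ is simply connected, hence a ball. In positive genus, $\partial H$ is aspherical. If the map were an isomorphism, $H$ would therefore retract onto $\partial H$, which is impossible because $[\partial H]=0$ in $H_2(H)$. So $H$ contains an essential disk.

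Cut along this disk, and let $H'$ be a resulting piece. Its boundary is connected and has smaller genus. The rest of $H$ is attached to $H'$ along one or two disks, which lie in a single disk of $\partial H'$. Mapping the rest of $H$ into that disk gives a retraction $H\to H'$ that sends $\partial H$ into $\partial H'$. Retractions are onto on $\pi_1$, so $H'$ inherits the hypothesis. Thus each piece is a handlebody, and so is $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Let $X=H\times_\phi S^1$ be the exterior. If $X$ has only handles of index at most two, then dually it is built on $\partial X$ with handles of index at least two. So any loop in $H$ based on $\partial H$ is homotopic in $X$, rel basepoint, to a loop in $\partial X$. Lift the homotopy to the cover $H\times\R$ and project it to $H$. This moves the loop into $\partial H$, and Lemma \ref{lem:handlebody} applies.

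Conversely, $X$ consists of $H\times I$ together with a second copy of $H\times I$ attached along $H\times\partial I$. A $k$--handle of $H$ contributes a $k$--handle to the first copy and a $(k+1)$--handle to the second. For a handlebody we have $k\leq1$.
\end{proof}

Neither direction used that the ambient manifold is $B^4$.

\section{Detecting changes of monodromy}\label{sec:surgery}

Let $c$ be a knot in a closed connected 3--manifold $N$, with meridian $\mu$ and a chosen longitude $\ell$. Write $N_m$ for the result of surgery on $c$ with slope $\mu+m\ell$. We recall the standard link with monodromy \cite{Sta}. Suppose that $c$ lies in a fiber of a surface bundle or of a fibered knot, and that $\ell$ is a parallel curve in that fiber. Then, with $\mu$ suitably oriented, composing the monodromy with $\tau_c^m$ replaces $N$ by $N_m$.

\subsection{Signatures of branched covers}\

\begin{theorem}[Hirzebruch \cite{Hir}, Viro \cite{Vir}]\label{thm:HV}
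Let $Z'\to Z$ be a $d$--sheeted covering of closed 4--manifolds, branched along a closed oriented surface $B$ embedded in $Z$. If the branching index is $r$ along the whole preimage of $B$, then
\[
d\,\sigma(Z)-\sigma(Z')=\frac d3\Big(1-\frac1{r^2}\Big)\,B\cdot B.
\]
\end{theorem}

We also use Novikov additivity: signatures add when 4--manifolds are glued along entire boundary components.

\begin{proposition}\label{prop:signature}
If $c$ is non-trivial in some finite quotient of $\pi_1(N)$, then the $N_m$ have infinitely many diffeomorphism types.
\end{proposition}

\begin{proof}
Say the quotient has order $d$, and $c$ has order $r\geq2$ in it. Write $N_m=C\cup U_m$, where $C$ is the exterior of $c$ and $U_m$ is a solid torus. Let $k$ be the number of 2--cells in a fixed cell structure on $C$. The quotient determines a regular $d$--sheeted cover of $C$. Since it kills $\mu$ and $\ell^r$, this cover extends over $N_m$ whenever $r$ divides $m$.

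Suppose there are only finitely many diffeomorphism types. Each has two orientations and finitely many $d$--sheeted covers. Hence there are multiples $m,n$ of $r$, with $|m-n|$ arbitrarily large, and an orientation-preserving diffeomorphism $f\colon N_m\to N_n$ that lifts to these covers. Set
\[
V=(N_n\times[0,1])\cup_{C\times\{1\}}(N_m\times[1,2]).
\]
The boundary of $V$ consists of the two ends $-N_n$ and $N_m$ and a third component $U_n\cup U_m$. The curve $\ell$ is a longitude of both solid tori, and their meridians have intersection number $\pm(m-n)$. So $U_n\cup U_m$ is a circle bundle over $S^2$ with fiber $\ell$ and Euler number $\pm(m-n)$. Cap it with the associated disk bundle, and join the two ends of $V$ by the mapping cylinder of $f$. We obtain a closed oriented 4--manifold $Z$ in which the zero section $B$ satisfies $|B\cdot B|=|m-n|$.

The covers of $N_n$ and $N_m$ fit together into a cover $V'$ of $V$, and this extends over the mapping cylinder because $f$ lifts. Every circle above $\ell$ covers it $r$ times. Filling these circles with disks gives a $d$--sheeted cover $Z'\to Z$, branched along $B$ with index $r$. The preimage of the disk bundle consists of $d/r$ disk bundles over $S^2$.

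Up to homotopy, $V$ is $C\cup U_n\cup U_m$, which is $C$ with two 2--cells and two 3--cells attached. Hence $b_2(V)\leq k+2$ and $b_2(V')\leq d(k+2)$. A cylinder has signature zero, and a disk bundle over $S^2$ has $b_2=1$. By additivity,
\[
|\sigma(Z)|\leq k+3\qquad\text{and}\qquad|\sigma(Z')|\leq d(k+3).
\]
Since $r\geq2$, Theorem \ref{thm:HV} gives $\frac d4|m-n|\leq2d(k+3)$. This bounds $|m-n|$, a contradiction.
\end{proof}

\subsection{The Casson invariant}\

\begin{theorem}[Casson, see \cite{AM}]\label{thm:casson}
There is an integer invariant $\lambda$ of oriented homology 3--spheres with $\lambda(-Y)=-\lambda(Y)$, such that $(1/n)$--surgery on a knot $c\subset Y$ changes $\lambda$ by $\frac n2\Delta_c''(1)$. Here $\Delta_c$ is the symmetric Alexander polynomial with $\Delta_c(1)=1$.
\end{theorem}

If $c$ bounds a genus one surface with Seifert matrix $A$, then $\Delta_c(t)=1+(t-2+t^{-1})\det A$. In this case the change in $\lambda$ is $n\det A$.

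\begin{lemma}\label{lem:curve}
Let $F$ be the fiber of a fibered knot in a homology 3--sphere, with Seifert form $\theta(x,y)=\lk(x,y^+)$. Let $a\subset F$ be a non-separating simple closed curve with $\theta(a,a)=0$. Then some simple closed curve $b\subset F$ crosses $a$ exactly once and satisfies $\theta(a,b)\,\theta(b,a)\neq0$.
\end{lemma}

\begin{proof}
The form $\theta$ is unimodular because $F$ is a fiber, and $\theta(x,y)-\theta(y,x)$ is, up to sign, the intersection number. Extend $a$ to a standard basis of curves $a,a',e_1,\dots,e_{2g-2}$ for $H_1(F)$, where $a'$ crosses $a$ once and the $e_i$ miss both.

Suppose that $\theta(a,e_i)=\theta(e_i,a)$ vanishes for every $i$. Then the row of $a$ in the Seifert matrix is zero apart from $\theta(a,a')$, and its column is zero apart from $\theta(a',a)$. These two integers are consecutive, so one is even. The determinant is then even, a contradiction.

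Thus $\theta(a,e)=\theta(e,a)\neq0$ for some $e=e_i$. Since $a\cup e$ does not separate $F$, there is a simple closed curve $b_0$ crossing each of $a$ and $e$ once. The curve $b=\tau_e^n(b_0)$ still crosses $a$ once and is homologous to $b_0\pm ne$. For large $n$, both $\theta(a,b)$ and $\theta(b,a)$ are non-zero.
\end{proof}

\section{Main results}\label{sec:main}

We now prove the two remaining theorems in forms that include the additional assertions of \cite[Section 5]{LM}.

\begin{twistagain}
Let $D_0\subset B^4$ be a fibered disk with fiber $H$ and monodromy $\phi$. Let $E\subset H$ be an essential disk that is properly embedded and unknotted in $B^4$, and put $c=\partial E$. Then the fibered disk $D_m$ with monodromy $\phi\tau_E^m$ lies in $B^4$, and
\begin{enumerate}
\item $\partial D_m$ is fibered with monodromy $(\phi|_F)\tau_c^m$, and $c$ is a Stallings curve, meaning that it is unknotted and $F$ gives it the zero framing;
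\item the exteriors of the $D_m$ have infinitely many diffeomorphism types, so infinitely many of the $D_m$ are pairwise inequivalent;
\item the doubles $\DD D_m$ represent at most two 2--knots; and
\item the exteriors of the $D_m$ are all homotopy equivalent.
\end{enumerate}
\end{twistagain}

\begin{proof}
A neighborhood of $E$ in $B^4$ has the form $E\times I\times J$, where $J$ is an arc of the base circle. Changing the monodromy amounts to regluing this neighborhood along $E\times\partial(I\times J)$, rotating $E$ through $m$ turns along one side of the square $I\times J$. In other words, we change the framing of a 2--handle with cocore $E$. Since $E$ is unknotted, this handle is attached to $S^1\times B^3$ along $S^1\times\{pt\}$, and every framing gives $B^4$.

The monodromy in (1) is found by restriction to $F$. The curve $c$ is unknotted because $E$ is. Its framing is zero because $c$ and $c^+$ bound disjoint copies of $E$ in nearby fibers.

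For (2), let $N=\partial H\times_\phi S^1$, so that the exterior of $D_m$ has boundary $N_m$. The surface group $\pi_1(\partial H)$ is finitely generated and residually finite \cite{Hem}, so it has a characteristic subgroup of finite index that does not contain $c$. Let $G$ be the quotient. Then $c$ survives under the induced homomorphism
\[
\pi_1(N)=\pi_1(\partial H)\rtimes\Z\longrightarrow G\rtimes\Aut(G),
\]
and Proposition \ref{prop:signature} applies.

Part (3) is Lemma \ref{lem:parity}. For (4), the straight-line homotopy in $E\times I$ joins $\tau_E$ to the identity and fixes $E\times\partial I$. So $\phi\tau_E^m$ is homotopic to $\phi$, and homotopic maps have homotopy equivalent mapping tori.
\end{proof}

We turn to Theorem \ref{thm:half}. By Cochran's theorem \cite{Coc}, together with the Poincar\'e Conjecture, a fibered homotopy-ribbon 2--knot has fiber $M_g^\circ$ for some $g$. As in \cite{LM}, this serves only to translate the hypothesis into a statement about the fiber. To find a first half we use the following classical result.

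\begin{theorem}[Laudenbach \cite{Lau}, see also \cite{BBP}]\label{thm:laudenbach}
Suppose a diffeomorphism of $M_g^\circ$ fixes the boundary pointwise and acts trivially on the fundamental group based there. Then it is isotopic rel boundary to a product of twists along the $g$ spheres $\{pt\}\times S^2$ and a sphere parallel to the boundary.
\end{theorem}

This is usually stated for the closed manifold with a basepoint. Fixing a ball instead of a point introduces only the boundary twist, which comes from $\pi_1(SO(3))$.

\begin{halfagain}
Let $\mathcal S\subset S^4$ be a non-trivial fibered 2--knot with fiber $M_g^\circ$. There are pairs $(W_m,D_m)$, $m\in\Z$, each with double $(S^4,\mathcal S)$, such that
\begin{enumerate}
\item $W_m$ is contractible;
\item $D_m$ is a fibered homotopy-ribbon disk;
\item the manifolds $Y_m=\partial W_m$ are Dehn fillings of one knot exterior; and
\item no three of the $Y_m$, and hence no three of the $W_m$, are diffeomorphic.
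\end{enumerate}
\end{halfagain}

\begin{proof}
Take $H=H_g$, so that $P=M_g^\circ$ and $\pi_1(H)\to\pi_1(P)$ is an isomorphism. Present $(S^4,\mathcal S)$ in the form \eqref{eq:sphere}, with monodromy $\Phi$. Sliding and reversing the 1--handles of $H$, away from $\delta$, realizes Nielsen's generators of $\Aut(\pi_1(H))$. So $\Phi$ agrees with a double on $\pi_1$, and differs from that double by the twists in Theorem \ref{thm:laudenbach}. These are doubles too, namely of the twists along the cocores of the 1--handles and along a disk parallel to $\delta$. Hence $\Phi$ is isotopic rel boundary to some $\DD\phi$, and the pair $(W_0,D_0)$ with monodromy $\phi$ has double $(S^4,\mathcal S)$.

Any $W$ whose double is $S^4$ is contractible, since folding the double retracts $S^4\setminus\{pt\}\cong\R^4$ onto $W$. In particular, $Y_0$ is a homology sphere.

Since $\mathcal S$ is non-trivial, $g>0$. Choose a non-separating curve $a\subset F$ that bounds a disk in $H$. Then $a$ and $a^+$ bound disjoint disks in nearby fibers in $W_0$, so $\theta(a,a)=0$. Take $b$ as in Lemma \ref{lem:curve}, and let $c$ be the boundary of a neighborhood of $a\cup b$ in $F$. This neighborhood is a genus one Seifert surface for $c$, and its Seifert matrix $A$ has
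\[
\det A=-\theta(a,b)\,\theta(b,a)\neq0.
\]
Moreover, $c$ bounds a disk $E\subset H$, obtained by banding together two parallel copies of the disk for $a$ along $b$.

Let $(W_m,D_m)$ be the pair with monodromy $\phi\tau_E^{2m}$. Its double is $(S^4,\mathcal S)$ by Lemma \ref{lem:parity}, which gives (1). Its fiber is a handlebody, which gives (2) by the handle count in the proof of Theorem \ref{thm:fiber}. The framing that $F$ induces on $c$ is the Seifert framing, so $Y_m$ is obtained from $Y_0$ by $\pm1/(2m)$--surgery on $c$, with a sign independent of $m$. This gives (3), and Theorem \ref{thm:casson} yields
\[
\lambda(Y_m)=\lambda(Y_0)\pm2m\det A.
\]
Thus the diffeomorphism invariant $|\lambda(Y_m)|$ takes each value at most twice, which proves (4).
\end{proof}

\begin{remark}
The fibered knots $\partial D_m\subset Y_m$ are symmetric equators of $\mathcal S$ in the sense of Larson and Meier. By (4), infinitely many of them are distinct, which recovers \cite[Corollary 1.4]{LM}.
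\end{remark}

\end{document}
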